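\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Higher-Loop Divergences in QED on a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the loop order at which the effective potential for the link fields of
QED on a graph first needs a field-dependent counterterm. On every simple graph
with a cycle, this order equals the girth, which is one more than power counting
suggests. The counterterm is obtained explicitly for every girth, and its
leading pole is proved to be nonzero.
\end{abstract}

\maketitle

\section{Introduction}

A scalar field is naturally light only if something shields its potential from
short-distance physics. In dimensional deconstruction~\cite{ACG,HPW} the shield
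is locality in theory space. The light scalar is the phase of a Wilson loop, and
a diagram can depend on that phase only if it involves every link of the
loop~\cite{ACGE}.

Hill and Leibovich~\cite{HL} computed the one-loop potential of deconstructed
QED on a ring, which is finite for three or more sites. Kan and
Shiraishi~\cite{KS} formulated QED on an arbitrary simple graph and showed that
the divergent part of its one-loop potential does not depend on the link fields.
They left the two-loop problem open and suggested that graph theory might help
at higher orders.

Beyond one loop, what is known about such models rests on power
counting~\cite{Weinberg,MG} with spurions~\cite{ACGE}. A Wilson loop of length
$N$ has chiral dimension $2N$~\cite{KNP}, so a counterterm for it is allowed from
$N-1$ loops on. Panico and Wulzer~\cite{PW} used the same method to locate the
first allowed divergence in multi-site Higgs models. These arguments do not tell
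whether an allowed divergence occurs, and we know of no calculation that decides
this for a cycle with $N\ge3$. For a continuous extra dimension the potential is
finite at two loops~\cite{MY,HMTY,HSY}, and a dependence on four-fermion
counterterms has been exhibited at three loops in a six-dimensional
model~\cite{HSY}. There, however, the Wilson loop is nonlocal and is not itself
a possible counterterm.

Here we settle the question for the model of Ref.~\cite{KS}. Let $C$ be any cycle
of any finite simple graph, let $N$ be its length, and let $W_C$ be its Wilson
loop. In dimensional regularization with minimal subtraction we show the
following.
\begin{enumerate}
\item[(i)] The potential needs no counterterm proportional to $W_C$ below $N$
loops. The divergence allowed at $N-1$ loops is absent.
\item[(ii)] At $N$ loops it needs the counterterm (\ref{main}), which is
independent of the gauge coupling and of the gauge parameter. This counterterm
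has a triple pole whose coefficient is nonzero for every $N\ge3$.
\item[(iii)] The coefficient of $W_C$ starts to run as the cube of a logarithm,
Eq.~(\ref{run}). The rate is proportional to the number of $SU(3)$ singlets in
$({\bf1}\oplus{\bf3}\oplus\bar{\bf3})^{\otimes(N-3)}$.
\end{enumerate}
It follows that \emph{the first field-dependent divergence of the potential
occurs at a loop order equal to the length of the shortest cycle}. The model is
not renormalizable, and by a divergence of the potential we mean one that remains
after the subdivergences have been subtracted.

The paper is arranged as follows. Section~\ref{sec:2} collects facts on cycles
and closed walks. Section~\ref{sec:3} gives the model and the counting rule for
its counterterms. Statement (i) is proved in Sec.~\ref{sec:4}. The $N$-loop
counterterm is calculated in Sec.~\ref{sec:5} and shown to be nonzero in
Sec.~\ref{sec:6}. The running is derived in Sec.~\ref{sec:7}, together with an
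independent check. Section~\ref{sec:f} contains a summary and open problems.

\section{Cycles and closed walks on a graph}
\label{sec:2}

Let $G$ be a finite simple graph. Each edge $e$ is oriented from its origin
$o(e)$ to its terminus $t(e)$. The incidence matrix $E$ has entries
$E_{o(e)e}=1$, $E_{t(e)e}=-1$ and zero otherwise, and the Laplacian is
$\Delta=EE^T$.

A \underline{circulation} is an integer vector $w=(w_e)$ with $Ew=0$, and we put
$|w|=\sum_e|w_e|$. A \underline{cycle} $C$ has no repeated vertex. Once a
direction is chosen, it defines a circulation with entries $0,\pm1$, and $|w|$ is
its length. We write $d^-(C)$ for the number of edges that are not in $C$ but
have their terminus on $C$. The \underline{girth} $N_0\ge3$ is the length of the
shortest cycle.

Every nonzero circulation is a sum of cycles whose lengths add up to $|w|$. To
see this, follow the flow until a vertex repeats, subtract the cycle so found,
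and iterate. Since $2N_0>N_0+1$,
\be
0<|w|\le N_0+1\quad\Longrightarrow\quad w\ \text{is a single cycle}.
\label{single}
\ee

The fermions will move on the \underline{subdivided graph}, whose nodes are the
vertices and the edges of $G$. Each edge is cut into an \underline{$o$-half},
joining $o(e)$ to the node $e$, and a \underline{$t$-half}, joining the node $e$
to $t(e)$. Consider a family of closed walks on this graph with $j$ steps in
total. Every node is entered as often as it is left. Hence the two halves of $e$
have the same net number $w_e$ of forward steps, and $w$ is a circulation. The
remaining steps come in opposite pairs, so
\be
j=2|w|+2r,\qquad r=0,1,2,\ldots .
\label{steps}
\ee

Suppose that $w$ is a cycle $C$. If $r=0$, the family is one walk going once
round $C$. If $r=1$, the extra pair of steps lies on a single half $h$, and there
are three possibilities.
\begin{enumerate}
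\item[(A)] There are two walks. One goes round $C$, and the other goes back and
forth on $h$.
\item[(B)] There is one walk, and $h$ lies outside $C$ but touches it. The walk
goes round $C$ with one excursion along $h$.
\item[(C)] There is one walk, and $h$ lies in $C$. The walk crosses $h$ three
times in succession: forward, backward and forward.
\end{enumerate}
In (B) and (C) the walk is fixed by $h$ up to its starting point, and it has no
cyclic symmetry.

\section{Fields on a graph and their counterterms}
\label{sec:3}

The model of Ref.~\cite{KS} has a gauge field $A_v$ and a right-handed fermion on
each vertex, and a link field $U_e=e^{-i\chi_e}$ and a left-handed fermion on
each edge. Its Euclidean lagrangian is\footnote{Our gamma matrices are Hermitian.
The scale $f$ is called $v$ in Ref.~\cite{KS}.}
\begin{align}
{\cal L}={}&\frac1{4g^2}\sum_v(F_v^{\mu\nu})^2
+\frac{f^2}2\sum_e\big(\partial^\mu\chi_e+(E^TA^\mu)_e\big)^2\nonumber\\
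&+\sum_v\bar\psi_{Rv}\,\gamma\cdot(\partial-iA_v)\psi_{Rv}
+\sum_e\bar\psi_{Le}\,\gamma\cdot(\partial-iA_{o(e)})\psi_{Le}\nonumber\\
&+m\sum_e\Big[\bar\psi_{Le}\big(\psi_{R\,o(e)}-U_e\psi_{R\,t(e)}\big)
+\big(\bar\psi_{R\,o(e)}-U_e^*\bar\psi_{R\,t(e)}\big)\psi_{Le}\Big].
\label{L}
\end{align}

This chiral model has gauge anomalies in general. They are removed by adding a
mirror copy of the fermions, with the chiralities exchanged. The resulting model
has a Dirac fermion on each node and contains no $\gamma_5$. All our arguments
apply to it as well. The surviving diagrams have one fermion loop, so the results
(\ref{main}) and (\ref{run}) are simply doubled. For the chiral model we use an
anticommuting $\gamma_5$. No ambiguous trace arises, because those diagrams have
no gauge line and their Dirac string is proportional to the unit matrix.

We put $\chi_e=\theta_e+\phi_e$ with constant $\theta_e$, and write $M=gf$. The
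gauge fixing term
$\sum_v(\partial\cdot A_v+\xi M^2(E\phi)_v)^2/(2g^2\xi)$ removes the mixing of $A$
and $\phi$. The ghosts decouple, and the propagators are
\begin{align}
\langle\phi\phi\rangle&=\frac1{f^2}\,\frac1{k^2+\xi M^2E^TE},\label{pphi}\\
\langle A^\mu A^\nu\rangle&=\frac{M^2}{f^2}\left[
\frac{\delta^{\mu\nu}-k^\mu k^\nu/k^2}{k^2+M^2\Delta}
+\frac{\xi\,k^\mu k^\nu/k^2}{k^2+\xi M^2\Delta}\right].\label{pA}
\end{align}
The effective potential $V(\theta)$ is given by the one-particle irreducible
(1PI) vacuum diagrams. We work in $d=4-2\ep$ dimensions in the
$\overline{\rm MS}$ scheme, with loop measure
$\int_k=(\mu^2e^{\gamma_E}/4\pi)^\ep\int d^dk/(2\pi)^d$. The counterterm of a
diagram $X$ is $-KR'X$, where $R'$ subtracts the subdivergences and $K$ takes the
pole part. The fully subtracted diagram is $RX=(1-K)R'X$.

We use two standard properties of these operations~\cite{Collins,CK,Vladimirov}.
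\begin{enumerate}
\item[(R1)] Counterterms are polynomials in the masses. The coefficient of a
monomial is the counterterm of the diagrams with massless lines and the
corresponding mass insertions. For a logarithmically divergent diagram it does
not depend on which masses are introduced to regulate the infrared region.
\item[(R2)] If a diagram consists of two 1PI pieces joined at one vertex without
derivatives, its counterterm is the product of their counterterms. A convergent
piece has zero counterterm, and so does the massless tadpole $\int_k1/k^2$.
\end{enumerate}

Following (R1), we expand in $m$ and $M^2$. Each insertion of $m$ is a step on
the subdivided graph, while gauge vertices leave a fermion on its node. A step on
an $o$-half has weight $m$. A step on a $t$-half has weight $-mU_e$ or $-mU_e^*$,
according to its direction, and only these steps emit $\phi_e$. The fermion loops
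of a diagram therefore form a family of closed walks, and the whole dependence on
the background is the factor $\exp(-i\sum_ew_e\theta_e)$. When $w$ is a cycle $C$,
this factor is the Wilson loop $W_C$.

After the rescaling $\psi\to f\psi$, the lagrangian is $f^2$ times an expression
that contains only $m$, $M$ and $\xi$. An $L$-loop counterterm in the potential
is thus a sum of monomials $f^{2-2L}m^jM^{2l}$ with $l\ge0$. Dimensional analysis
gives $j+2l=2L+2$, and with (\ref{steps}) this becomes
\be
L=|w|-1+r+l .
\label{count}
\ee
The inequality $L\ge|w|-1$ is the usual power-counting bound.

\section{Finiteness in effective potential below $N$ loops}
\label{sec:4}

Let $w$ be a cycle $C$ of length $N$. By (\ref{count}), a counterterm with
$L\le N$ must have $(r,l)=(0,0)$, $(0,1)$ or $(1,0)$. The first case occurs at
$N-1$ loops and the other two at $N$ loops. We show that the first two cases give
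nothing.

Take $r=0$ and $l\le1$. All insertions of $m$ lie on one fermion loop. A further
fermion loop would have no such insertion, so in a 1PI diagram it would be
attached by at least two gauge lines. By (\ref{pA}) this requires $l\ge2$. Hence
there is only one fermion loop. It crosses each $t$-half of $C$ once, so each
field $\phi_e$ is emitted from at most one vertex.

Call a boson line \emph{special} if it is a gauge line or carries an insertion of
$M^2$. There are at most $l$ special lines. Every other boson line is a massless
$\phi$ propagator, which by (\ref{pphi}) is diagonal in $e$. Such a line must
begin and end at the same vertex, so it is a massless tadpole.

The fermion loop and the special lines supply at most $1+l$ loops. On the other
hand, (\ref{count}) demands $L=N-1+l\ge2+l$. The diagram therefore contains a
massless tadpole, and its counterterm vanishes by (R2).

This proves (i) for all $g$ and $\xi$. It also shows that the $N$-loop
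counterterm comes from $(r,l)=(1,0)$ alone, and so does not depend on $g$ or
$\xi$.

Now let $w\neq0$ be arbitrary and let $L\le N_0$. Then $|w|\le N_0+1$ by
(\ref{count}), and $w$ is a cycle by (\ref{single}). Thus \emph{all counterterms
in the potential are constants for $L<N_0$, and at $L=N_0$ only the shortest
cycles can appear}.

At two loops a stronger statement holds, because the subdivergences are then
one-loop self-energies. The bosonic ones have $j\le4$ and are independent of
$\theta$, so their counterterms add only a constant to $V$. For the fermionic
ones, write the last line of (\ref{L}) as $\bar\Psi{\cal M}\Psi$ and put
$Y_e=\partial{\cal M}/\partial\chi_e$. Let $D(x)$ be the massless scalar
propagator and $S=-\gamma\cdot\partial D$ the massless fermion propagator. The
massive fermion propagator is $S+{\cal M}D+\cdots$. Since
$SD=-\frac12\gamma\cdot\partial D^2$ and the pole of $D^2$ is
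$\delta(x)/(16\pi^2\ep)$, the exchange of one $\phi$ has the divergent part
\be
\frac1{16\pi^2f^2\ep}\sum_e\Big[\tfrac12\bar\Psi Y_e\,\gamma\cdot\partial(Y_e\Psi)
-\bar\Psi Y_e{\cal M}Y_e\Psi\Big].
\label{one}
\ee
Here $Y_e^2$ is diagonal, and $Y_e{\cal M}Y_e$ is proportional to the mass term
of the $t$-half of $e$. A gauge line gives a divergence only through its diagonal
part and with at most one insertion of $m$, so it renormalizes the kinetic terms
and the $o$-halves. The $\phi$ tadpole renormalizes the $t$-halves. On every
simple graph, therefore, the two-loop potential is made finite, up to a constant,
by renormalizing the fermion fields and the two masses of each edge. No new
operator is needed.

\section{$N$-loop divergences in effective potential}
\label{sec:5}

It remains to treat $(r,l)=(1,0)$. These diagrams have no gauge lines, and the
$\phi_e$ are independent massless fields. We drop diagrams with tadpoles, by
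(R2), and put
\be
n=N-1,\qquad \sigma_N=\frac{m^{2N+2}}{(16\pi^2)^Nf^{2N-2}} .
\ee

We go through the list of Sec.~\ref{sec:2}. If $h$ is an $o$-half, no $\phi$ line
can join two different vertices, so $h$ must be a $t$-half. In case (A), a
connected diagram has $h$ in $C$, and the long loop meets the rest of the diagram
at a single vertex. That loop has degree of divergence $4-2N<0$, so the
counterterm vanishes by (R2).

Case (C) occurs once for each of the $N$ edges of $C$. Three consecutive vertices
$x_1,x_2,x_3$ emit $\phi_e$ with alternating charges, and their contractions
give\footnote{Exponentials of propagators are the ``superpropagators'' of
nonpolynomial field theory~\cite{Okubo,Volkov}. We use them only order by order.}
\be
\exp\frac{D(x_{12})+D(x_{23})-D(x_{13})}{f^2}
=\sum_{a,b,c\ge0}\frac{(-1)^cD(x_{12})^aD(x_{23})^bD(x_{13})^c}
{a!\,b!\,c!\,f^{2(a+b+c)}} ,
\label{exp}
\ee
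where $x_{12}=x_1-x_2$, and so on. At $N$ loops $a+b+c=n$. The fermion loop is
closed from $x_3$ to $x_1$ by $2N$ propagators in series, which we call the
\emph{chain}. Case (B) occurs $d^-(C)$ times. It has the factor
$\exp(D(x_{12})/f^2)$, and so reproduces the term $(a,b,c)=(n,0,0)$.

These diagrams can be evaluated by Fourier transformation of powers~\cite{CKT}.
Let $\alpha=1-\ep$ and $y=(\mu^2/k^2)^\ep$. If a function has Fourier transform
$(k^2)^\beta$, its product with $D^c$ has Fourier transform
$(16\pi^2)^{-c}J_c(\beta)\,y^c(k^2)^{\beta+c}$, where
\be
J_c(\beta)=e^{c\gamma_E\ep}\,
\frac{\Gamma(\alpha)^c\,\Gamma(\alpha+1+\beta)\,\Gamma(-\beta-c\alpha)}
{\Gamma(-\beta)\,\Gamma(\alpha+1+\beta+c\alpha)} .
\label{J}
\ee
In particular $D^{a+1}$ is described by $h_a=J_a(-1)$. We have $h_0=1$, and for
$a\ge1$
\be
h_a=e^{a\gamma_E\ep}\frac{\Gamma(\alpha)^{a+1}\Gamma(1-a\alpha)}
{\Gamma((a+1)\alpha)}
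=\frac{\hat h_a}{\ep}\Big[1+\big((2a+1)H_a-1\big)\ep+O(\ep^2)\Big],
\label{h}
\ee
with $\hat h_a=(-1)^{a-1}/(a!)^2$ and $H_a=\sum_{i=1}^a1/i$.

Because $SD^a/a!=-\gamma\cdot\partial D^{a+1}/(a+1)!$, the fermion line from
$x_1$ to $x_2$, together with its $a$ scalar lines, equals
\be
-i\gamma\cdot k\;\frac{(k^2)^{a-1}h_ay^a}{(a+1)!\,(16\pi^2)^a} .
\label{bundle}
\ee
The product of two such factors is a scalar, with the sign of
$(-i\gamma\cdot k)^2=-k^2$. We apply (\ref{J}) to it to include the $c$ remaining
lines. The chain gives $(-1/k^2)^N$, the mass insertions give $(-m^2)^Nm^2W_C$,
and the spin trace gives $2$. In the expansion of
$-{\rm Tr}\ln(\gamma\cdot\partial+{\cal M})$, a closed walk of even length without
cyclic symmetry has coefficient $+1$. Adding the two directions of $C$, we obtain
\be
V_C=-4\sigma_N\,\re W_C\left[N\sum_{a+b+c=n}
\frac{(-1)^cX_{abc}}{c!\,(a+1)!\,(b+1)!}+d^-(C)\frac{X_{n00}}{N!}\right],
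\label{VC}
\ee
where, with $u=a+b$,
\be
X_{abc}=16\pi^2\int_k\frac{\Sigma_{abc}(k)}{(k^2)^N},\qquad
\Sigma_{abc}=(k^2)^{n-1}h_ah_b\,J_c(u-1-u\ep)\,y^n .
\label{X}
\ee
Here $\Sigma_{abc}$ is the diagram with the chain removed. Each $X_{abc}$ is
logarithmically divergent. We regulate its infrared region by replacing
$(k^2)^{-N}$ with $(k^2+\kappa^2)^{-N}$.

Next we find the subdivergences. A proper 1PI subdiagram that contains a line of
the chain contains the whole chain, and hence $x_1$ and $x_3$. Shrink it to a
point. Each remaining scalar line adds $2$ to the degree of divergence of the
quotient. If $x_2$ belongs to the subdiagram, each remaining fermion line adds
$3$. Otherwise the two remaining fermion lines together add $2$. The quotient
thus has positive degree. The degrees of the subdiagram and the quotient sum to
zero, so the subdiagram has no overall divergence.

All subtractions therefore take place inside $\Sigma_{abc}$, and $R'X_{abc}$ is
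the integral (\ref{X}) of $R\Sigma_{abc}$. Since $R\Sigma_{abc}$ is finite as
$\ep\to0$, we may replace the regulator by the restriction $|k|>\kappa$. The
difference is a convergent integral and has no pole. We then need only
\be
16\pi^2\int_{|k|>\kappa}\frac{y^i}{(k^2)^2}
=\frac{\nu}{(i+1)\ep}\Big(\frac{\mu^2}{\kappa^2}\Big)^{(i+1)\ep},\qquad
\nu=\frac{e^{\gamma_E\ep}}{\Gamma(2-\ep)} .
\label{last}
\ee

Most subtractions inside $\Sigma_{abc}$ vanish. If a subdiagram omits a line
between two of its own vertices, that line becomes a massless tadpole in the
quotient. If its vertices are just $x_1$ and $x_3$, the lines through $x_2$ become
a massless vacuum integral. Both kinds of integral are scaleless and of positive
dimension, so they are zero and have no infrared pole. There remain $\Sigma_{abc}$
itself, the bundle of all lines from $x_1$ to $x_2$, and the bundle of all lines
from $x_2$ to $x_3$. The counterterm of a bundle replaces $h_ay^a$ in
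(\ref{bundle}) by $-\hat h_a/\ep$.

Suppose first that $ab=0$. Then $\Sigma_{abc}$ is, up to normalization, the
Fourier transform of $D^{n+1}$. For $c\ge1$ a bundle counterterm leaves a
polynomial in momentum, so its integral with the other lines is scaleless. For
$c=0$ the bundle counterterm is the only one. In both cases
$R\Sigma_{abc}=(k^2)^{n-1}(h_ny^n-\hat h_n/\ep)$. By (\ref{h}) and (\ref{last}),
all these diagrams have $KR'X_{abc}=N!\,B_N$, with
\be
B_N=\frac{(-1)^N}{(N!)^2(N-1)!}
\left[-\frac{N-1}{\ep^2}+\frac{(2N-1)H_{N-1}-N}{\ep}\right].
\label{B}
\ee
By the binomial theorem, their coefficients in the sum in (\ref{VC}) add up to
\be
2\sum_{a=0}^n\frac{(-1)^{n-a}}{(n-a)!\,(a+1)!}-\frac{(-1)^n}{n!}
=\frac{(-1)^N(N-2)}{N!} .
\ee

Suppose now that $a,b\ge1$. Then
\be
R\Sigma_{abc}=(k^2)^{n-1}\big(Z_0y^n+Z_1y^{n-a}+Z_2y^{n-b}+Z_3\big),
\label{RS}
\ee
where
\begin{align}
Z_0&=h_ah_b\,J_c(u-1-u\ep), &
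Z_1&=-\frac{\hat h_a}{\ep}\,h_b\,J_c(u-1-b\ep),\nonumber\\
Z_2&=-\frac{\hat h_b}{\ep}\,h_a\,J_c(u-1-a\ep), &
Z_3&=-K(Z_0+Z_1+Z_2).
\label{Z}
\end{align}
Equation (\ref{last}) gives
\be
I_{abc}\equiv KR'X_{abc}=K\left[\frac\nu\ep\Big(\frac{Z_0}N+\frac{Z_1}{N-a}
+\frac{Z_2}{N-b}+Z_3\Big)\right].
\label{I}
\ee

Collecting the terms, we arrive at the complete $N$-loop counterterm for the
cycle $C$:
\be
\boxed{\ \delta V_C=4\sigma_N\,\re W_C\,
\Big[N\,T_N+\big(d^-(C)+(-1)^NN(N-2)\big)B_N\Big]\ }
\label{main}
\ee
with the finite sum
\be
T_N=\sum_{\substack{a+b+c=N-1\\ a,b\ge1,\ c\ge0}}
\frac{(-1)^c\,I_{abc}}{c!\,(a+1)!\,(b+1)!} .
\label{T}
\ee
The rest of the graph enters only through the integer $d^-(C)$. At $L=N_0$ the
field-dependent counterterm of the potential is the sum of (\ref{main}) over the
shortest cycles, each counted once.

For a triangle only $I_{110}$ occurs. From
$\ep h_1=1+2\ep+(4-\pi^2/12)\ep^2+\cdots$ and
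$\nu=1+\ep+(1-\pi^2/12)\ep^2+\cdots$ we find
\be
I_{110}=K\Big[\frac{\nu}{\ep}\Big(\frac{h_1^2}3-\frac{h_1}\ep+\frac1{\ep^2}\Big)\Big]
=\frac1{3\ep^3}-\frac1{3\ep^2}-\frac1{3\ep},\qquad
B_3=\frac1{36\ep^2}-\frac1{16\ep}.
\ee
The three-loop counterterm is therefore
\be
\delta V_C=\frac{m^8\,\re W_C}{(16\pi^2)^3f^4}
\left[\frac1{\ep^3}+\frac{d^-(C)-12}{9\ep^2}-\frac{d^-(C)+1}{4\ep}\right].
\label{tri}
\ee

\section{Can the divergence cancel?}
\label{sec:6}

The sum (\ref{T}) alternates in sign, so it might vanish for some $N$. We exclude
this by examining the triple pole, to which $B_N$ does not contribute.

For $i\ge1$ and $u+c=n$, the poles of the gamma functions in (\ref{J}) give
\be
J_c(u-1-i\ep)=(-1)^c\,\frac{u!\,(u-1)!}{n!\,(n-1)!}\,\frac{i}{i+c}+O(\ep).
\ee
Put
\be
\rho=\frac{(-1)^n\,ab\;u!\,(u-1)!}{(a!\,b!)^2\,n!\,(n-1)!} .
\ee
The double poles of (\ref{Z}) are then
\begin{align}
Z_0&\simeq\frac\rho{\ep^2}\Big(\frac1{an}+\frac1{bn}\Big), &
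Z_1&\simeq-\frac\rho{\ep^2}\,\frac1{a(n-a)},\nonumber\\
Z_2&\simeq-\frac\rho{\ep^2}\,\frac1{b(n-b)}, &
Z_3&\simeq\frac\rho{\ep^2}\Big(\frac1{n(n-a)}+\frac1{n(n-b)}\Big).
\label{Zlead}
\end{align}
We insert them in (\ref{I}) and use the identity
\be
\frac1{anN}-\frac1{a(n-a)(N-a)}+\frac1{n(n-a)}=\frac1{N(N-a)}
\ee
to get
\be
I_{abc}=\frac{\rho}{N\ep^3}\Big(\frac1{N-a}+\frac1{N-b}\Big)+O(\ep^{-2}).
\ee
The product of $\rho$ and the coefficient in (\ref{T}) is
$(-1)^nQ_{abc}/(n!\,(n-1)!)$, where
\be
Q_{abc}=\frac{(-1)^c}{c!}\,
\frac{u!\,(u-1)!}{(a-1)!\,a!\,(a+1)!\;(b-1)!\,b!\,(b+1)!} .
\label{Q}
\ee
This is symmetric in $a$ and $b$. Hence
$\delta V_C=\sigma_N\,\re W_C\,\big(z_N/\ep^3+O(\ep^{-2})\big)$, with
\be
z_N=\frac{8\,(-1)^{N-1}}{(N-1)!\,(N-2)!}\sum_{a=1}^{N-2}\frac{Q_a}{N-a},\qquad
Q_a=\sum_{b=1}^{n-a}Q_{a,b,n-a-b}.
\label{z}
\ee

The key observation is that $Q_a$ is a finite difference of a polynomial. Define
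\be
F_a(x)=\prod_{p=0}^{a-1}(x+p)\ \prod_{p=2}^{a}(x+p).
\ee
Then $F_a(0)=0$, and $F_a(b)=u!\,(u-1)!/((b-1)!\,(b+1)!)$ for $b\ge1$. With
$i=n-a$,
\be
Q_a=\frac1{(a-1)!\,a!\,(a+1)!\;i!}\sum_{b=0}^i(-1)^{i-b}\binom ib F_a(b).
\ee
All coefficients of $F_a$ are nonnegative. For a monomial, the sum
$\sum_b(-1)^{i-b}\binom ib b^p$ counts the maps from a set of $p$ elements onto a
set of $i$ elements, so it is nonnegative too. Therefore every $Q_a\ge0$.

For $a=N-2$ we have $i=1$ and $F_a(1)=a!\,(a+1)!/2$, which gives
$Q_{N-2}=1/(2(N-3)!)$. Keeping only this term in (\ref{z}), we conclude that
\be
(-1)^{N-1}z_N\ \ge\ \frac2{(N-1)!\,(N-2)!\,(N-3)!}\ >\ 0\qquad(N\ge3).
\label{pos}
\ee
The first values are $z_3=1$, $z_4=-1/6$ and $z_5=7/432$. This proves (ii). The
functions $\re W_C$ of different cycles are linearly independent, so their
counterterms cannot cancel one another. Together with Sec.~\ref{sec:4}, this
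shows that the first field-dependent divergence occurs at exactly $N_0$ loops.

The conclusion does not depend on the two mass terms of an edge being equal. If
the $o$-halves and the $t$-halves carry different nonzero real masses $m_o$ and
$m_t$, as in Ref.~\cite{HL}, one only replaces $m^{2N+2}$ in $\sigma_N$ by
$m_o^Nm_t^{N+2}$.

\section{Running of the Wilson loop coupling}
\label{sec:7}

Because of (\ref{main}), the renormalized potential must contain a term
$\lambda_C(\mu)\,\re W_C$. Suppose that the renormalized lagrangian is exactly
(\ref{L}) at a scale $\Lambda$, and put $\ell=\ln(\Lambda^2/\mu^2)$. By
Secs.~\ref{sec:4} and \ref{sec:5}, $\lambda_C$ is first generated at $N$ loops,
by the diagrams (\ref{VC}).

For each diagram, a change of the subtraction scale is compensated by finite
counterterms~\cite{Collins}:
\be
R_\Lambda X=\sum_{\zeta}c_\zeta(\ell)\,R_\mu(X/\zeta).
\label{RG}
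\ee
The sum runs over the subtracted subdiagrams $\zeta$, including the empty one and
$X$ itself. The factor $c_\zeta$ is the contribution of $\zeta$ to the running
couplings. It is linear in $\ell$ for a bundle. It is at most quadratic for
$\Sigma_{abc}$, whose poles are at most double. If we choose $\kappa=\mu$, the
factors $R_\mu(X/\zeta)$ do not depend on $\ell$. Thus $c_X$ and $R_\Lambda X$
have the same $\ell^3$ term.

Diagrams with $ab=0$ have no such term. For $a,b\ge1$, Eqs.~(\ref{last}),
(\ref{RS}) and (\ref{Zlead}) give its coefficient as
\be
\lim_{\ep\to0}\frac{\ep^2}6\Big[N^2Z_0+(N-a)^2Z_1+(N-b)^2Z_2+Z_3\Big]=\frac\rho3 .
\label{third}
\ee
We therefore need the unweighted sum of the $Q_{abc}$. At fixed $u$ it involves
the Baxter numbers $1,2,6,22,92,\ldots$, which are given by~\cite{CGHK}
\be
{\rm Bax}_{u-1}=\sum_{a=1}^{u-1}
\frac{\binom u{a-1}\binom ua\binom u{a+1}}{\binom u1\binom u2} .
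\ee
Writing out the binomial coefficients and comparing with (\ref{Q}), we find
\be
\sum_{a=1}^{u-1}Q_{a,u-a,c}=\frac{(-1)^c\,{\rm Bax}_{u-1}}{2\,c!\,(u-2)!} .
\ee

It is known that ${\rm Bax}_{i+1}$ is the number of $SU(3)$ singlets in the
$i$-th tensor power of ${\bf1}\oplus{\bf1}\oplus{\bf3}\oplus\bar{\bf3}$
(Ref.~\cite{BTWZ}, Sec.~4; see also Ref.~\cite{Marberg}). In terms of the Haar
measure, ${\rm Bax}_{i+1}=\int d\Omega\,(2+\tr\,\Omega+\tr\,\Omega^\dagger)^i$.
The sum over $u$ is then a binomial expansion, and
\be
\sum_{a=1}^{N-2}Q_a=\frac{s_{N-3}}{2(N-3)!},\qquad
s_i=\int_{SU(3)}d\Omega\,(1+\tr\,\Omega+\tr\,\Omega^\dagger)^i .
\ee
The positive integers $s_0,s_1,\ldots=1,1,3,9,33,131,\ldots$ count the singlets in
$({\bf1}\oplus{\bf3}\oplus\bar{\bf3})^{\otimes i}$. From (\ref{VC}) and
(\ref{third}), the $N$-loop running coupling is
\be
\lambda_C(\mu)=\sigma_N\left[
\frac{(-1)^N\,2N\,s_{N-3}}{3\,(N-1)!\,(N-2)!\,(N-3)!}\;\ell^3+O(\ell^2)\right].
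\label{run}
\ee
This is (iii). Since $s_i\le7^i$, the numerical factor decreases at least as fast
as $7^N/(N!)^3$, up to a power of $N$. Power counting does not reveal this
suppression.

For a triangle, (\ref{run}) reads $\lambda_C\simeq-\sigma_3\ell^3$. This is a
leading logarithm, so it must also follow from one-loop divergences
alone~\cite{Weinberg,BC}, which provides a check. Set $g=0$ and
$\tau=\ell/(16\pi^2f^2)$. After the kinetic terms are normalized, (\ref{one}) and
the one-loop potential give
\be
\frac{d{\cal M}}{d\tau}=-\sum_e\Big(Y_e{\cal M}Y_e+\tfrac14\{Y_e^2,{\cal M}\}\Big),
\qquad \frac{dV}{d\ell}=\frac{\tr\,{\cal M}^4}{32\pi^2} .
\ee
Equation (\ref{one}) also adds to $\partial_\mu$ the connection
\be
\frac\tau4\sum_e[Y_e,\partial_\mu Y_e]
=i\eta\sum_e(P_e-P_{t(e)})\,\partial_\mu\chi_e,\qquad \eta=\frac{\tau m^2}2,
\ee
where $P$ projects on a node. This shifts $Y_e$ by
$\delta Y_e=i\eta[P_e-P_{t(e)},{\cal M}]$. The one-loop four-fermion operators
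involve only the two ends of one half, and they do not produce $W_C$ at this
order.

The forward entry of $Y_e$ is $-i$ times that of ${\cal M}$. On the two
neighboring halves, the forward entries of $\delta Y_e$ are $-i\eta$ times those
of ${\cal M}$. Keeping the terms that wind round the triangle, we get
\be
\frac{d}{d\tau}\tr\,{\cal M}^4=-2\sum_{e\in C}\tr\big({\cal M}^4\{\delta Y_e,Y_e\}\big)
=-24\,\eta\,m^6\,\re W_C .
\ee
Two integrations give $V=-\sigma_3\ell^3\,\re W_C$, in agreement with
(\ref{run}).

\section{Summary and prospects}
\label{sec:f}

The one-loop finiteness found in Ref.~\cite{KS} extends through $N_0-1$ loops on
a graph of girth $N_0$, and no further. The Wilson loop of each cycle of length
$N$ first needs a counterterm at $N$ loops, and that counterterm is (\ref{main}).
Power counting misses the last protected order because a fermion that goes once
round a cycle meets each link field only once. A link scalar can be exchanged
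only if the fermion retraces a step, which costs two more powers of $m$.

Beyond two loops the subdivergences require operators that are absent from
(\ref{L}), and the finite part of the potential can depend on their couplings, as
it does in the continuum~\cite{HSY}. We have not calculated that dependence. For
circulations other than single cycles, such as multiply wound loops, we have only
the bound $L\ge|w|-1$.

The non-Abelian theory is also open. There the link scalars interact among
themselves, and gauge bosons can carry the holonomy round a cycle, so the
argument of Sec.~\ref{sec:4} does not apply as it stands. It would be interesting
to know whether the gauge loops of Ref.~\cite{ACGE} reach the power-counting
bound for every $N$.

\end{document}
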